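\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BC}{\mathcal{B}^{\mathbb{C}}}

\begin{document}
\title[Short proofs for Bernstein spaces and universal flows]{Short proofs for Bernstein spaces\\and universal real flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Qiao and Tu showed that every real flow embeds in a product of spaces of one-Lipschitz functions with spectra in bands of a fixed width. They also found the mean dimension and the conjugacy classes of the unit balls of Bernstein spaces. We give short, self-contained proofs of both theorems. The embedding is given by a single integral formula, and it is injective by the uniqueness theorem for the Fourier transform of an integrable function. In the computation of mean dimension, a count of trigonometric polynomials replaces interpolation and the comparison with cubical shifts. We also obtain an explicit flow of arbitrarily small mean dimension whose countable power is universal, which answers a question of the same authors.
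\end{abstract}
\maketitle

\section{Main results}
The purpose of this paper is to simplify the proofs of the two main theorems of Jin, Qiao and Tu \cite{JQT}. A \textbf{real flow} $(X,\R,T)$ is a continuous action $(t,x)\mapsto T_tx$ of $\R$ on a compact metric space $X$. An \textbf{embedding} of one flow in another is a continuous equivariant injection; by compactness it is a homeomorphism onto its image. Two flows are \textbf{topologically conjugate} if there is a surjective embedding between them. A flow is \textbf{universal} if every real flow embeds in it.

The target flows consist of continuous functions on $\R$ bounded by $1$. They carry the translation $\sigma_rf=f(\cdot+r)$ and the metric of locally uniform convergence
\[
D(f,g)=\sum_{n=1}^\infty2^{-n}\|f-g\|_{L^\infty([-n,n])}.
\]
We write $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}\,dt$ for the Fourier transform, extended as usual to tempered distributions. The \textbf{spectrum} $\spec f$ is the support of $\hat f$. For compact $I\subset\R$, let $\BC(I)$ be the set of continuous $f:\R\to\mathbb{C}$ with $\|f\|_\infty\le1$ and $\spec f\subset I$, and let $\B(I)$ be the set of its real-valued members. Let $L(\R)$ be the set of one-Lipschitz functions $\R\to[-1,1]$.

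\medskip

The earlier work starts from the following question.
\begin{itemize}
\item Which explicit compact function spaces are universal?
\end{itemize}
Gutman and Jin \cite{GJ} proved that $\prod_{n\in\N}\B([-n,n])$ is universal, and Jin and Tu \cite{JT} proved the same for $L(\R)^\N$. In neither product is the mean dimension of the factors bounded. The next theorem refines both results by using bands of a fixed width.

\begin{theorem}[Main theorem 1 of \cite{JQT}]\label{main1}
Let $0<\alpha<\beta$, and put $E_n=[-n\alpha-\beta,-n\alpha]\cup[n\alpha,n\alpha+\beta]$. Then the translation on
\begin{equation}\label{product}
\prod_{m=0}^{\infty}\prod_{n=0}^m\bigl(\B(E_n)\cap L(\R)\bigr)
\end{equation}
is a universal real flow.
\end{theorem}

Its companion describes the spaces attached to an interval. The values in (3) and (4) had been announced by Gutman and Tsukamoto \cite{GT}.

\begin{theorem}[Main theorem 2 of \cite{JQT}]\label{main2}
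Let $I,J$ be compact intervals, $a\le b$ and $c\ge0$. Under the translation:
\begin{enumerate}
\item $\BC(I)$ and $\BC(J)$ are topologically conjugate exactly when $I=\pm J$;
\item $\B(I)$ and $\B(J)$ are topologically conjugate exactly when $I\cap(-I)=J\cap(-J)$;
\item $\mdim(\BC([a,b]),\R,\sigma)=2(b-a)$;
\item $\mdim(\B([-c,c]),\R,\sigma)=2c$.
\end{enumerate}
\end{theorem}

\medskip

In \cite{JQT}, Theorem \ref{main1} is proved by composing four embeddings. One passes to a noncompact function space, decomposes each function by a partition of unity in frequency, returns from complex to real functions, and applies a second family of convolutions to gain the Lipschitz bound. The partition has to be adapted to the ratio $\beta/\alpha$, and injectivity is obtained by summing an infinite series of kernels to the Dirac mass.

We use no decomposition. We multiply an observable along an orbit by one fixed window $w$ of narrow spectrum, and record the cosine transform of the product at the rational frequencies $q\ge0$. Up to constants, the coordinates of our embedding are the functions
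\[
t\longmapsto\int_\R d(T_{t+s}x,p)\,w(s)\cos(2\pi qs)\,ds,
\]
where $p$ runs over a countable dense subset of $X$. They are real, Lipschitz and of narrow spectrum from the start. The window makes the observable integrable, so their values at $t=0$ already determine $x$. One argument covers all $\alpha<\beta$.

For Theorem \ref{main2}, the proof in \cite{JQT} uses three lemmas on rescaling and moving the band, a comparison between the real and complex spaces, sampling and interpolation lemmas from \cite{GT}, and the mean dimension of cubical shifts. Of these we keep only sampling, which we prove in a few lines. The lower bound comes from the trigonometric polynomials of a given period, which form a ball in a normed space. The real and complex cases are treated together.

\medskip

The ingredients have the following sources. Convolving along orbits with band-limited kernels is the idea of \cite{GJ}, and modulated Fej\'er kernels already occur in \cite{JQT}, as the pieces of the partition of unity. The windowed Fourier transform goes back to Gabor \cite{Ga}, and the use of distance functions as coordinates to Fr\'echet. Lemma \ref{ball} is due to Gromov \cite{G}. Tsukamoto \cite[Section 3]{T} applied it to periodic points to bound the mean dimension of Brody curves from below, and we borrow that method. The dimension of the sets of periodic points of $\B([-c,c])$ was computed in \cite[Section 4]{GJ2}. Lemma \ref{sampling} is classical (compare \cite{C}). From \cite{JQT} we retain the use of sampling for the upper bound and of short periods for the classification.

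Section 2 contains the preliminaries. Theorem \ref{main2} is proved in Section 3. Theorem \ref{main1} is proved in Section 4, which needs only the elementary rules \eqref{rules} and can be read first. Section 5 contains two remarks that are not used in the proofs.

\section{Preliminaries for mean dimension and spectra}
Let $(X,d)$ be a compact metric space. A continuous map $\pi$ on $X$ is an \textbf{$\epsilon$-embedding} if $\pi(x)=\pi(y)$ implies $d(x,y)<\epsilon$. Let $\Widim_\epsilon(X,d)$ be the least covering dimension of a compact metrizable target of such a map. For a flow on $X$ put $d_r(x,y)=\max_{0\le t\le r}d(T_tx,T_ty)$. The \textbf{mean dimension}
\[
\mdim(X,\R,T)=\lim_{\epsilon\to0}\lim_{r\to\infty}\frac{\Widim_\epsilon(X,d_r)}{r}
\]
is well defined and invariant under topological conjugacy \cite{G,LW,GJ2}. We need one fact about $\Widim$, and include its standard proof.

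\begin{lemma}[{\cite[p.~333]{G}}]\label{ball}
Let $B$ be the closed unit ball of a real normed space of finite dimension $N$. Then $\Widim_\epsilon(B,\|\cdot\|)\ge N$ for $0<\epsilon<1$.
\end{lemma}
\begin{proof}
Suppose that $B$ has an $\epsilon$-embedding in a compact metric space of dimension less than $N$. That space has arbitrarily fine finite open covers of multiplicity at most $N$. Pulling one back, we get a cover of $B$ of multiplicity at most $N$ by nonempty open sets $U_j$ of diameter at most $\epsilon$. Choose $v_j\in U_j$ and a subordinate partition of unity $(\psi_j)$, and put $g(v)=\sum_j\psi_j(v)v_j$. Then $\|g(v)-v\|\le\epsilon$, and $g(B)$ lies in finitely many affine subspaces of dimension less than $N$. But if $\|y\|\le1-\epsilon$, the map $v\mapsto y+v-g(v)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point, so $y\in g(B)$. Thus $g(B)$ contains a ball, a contradiction.
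\end{proof}

Write $e_\lambda(t)=e^{2\pi i\lambda t}$. For bounded continuous $f$ and integrable $k$ we have
\begin{equation}\label{rules}
\begin{gathered}
\spec\overline f=-\spec f,\qquad\spec(e_\lambda f)=\lambda+\spec f,\\
\spec(f*k)\subset\spec k.
\end{gathered}
\end{equation}
The inclusion follows from Fubini's theorem, since $f*k=\int f(s)k(\cdot-s)\,ds$ and all translates of $k$ have the same spectrum.

We also recall why our function spaces are compact. Take a Schwartz function $\varphi$ with $\hat\varphi=1$ near $I$. Every $f\in\BC(I)$ satisfies $f=f*\varphi$, so $\|f'\|_\infty\le\|\varphi'\|_1$. The condition $\spec f\subset I$ passes to bounded pointwise limits. Hence $\BC(I)$ and $\B(I)$, like $L(\R)$, are compact by the Arzel\`a--Ascoli theorem.

\section{Mean dimension of Bernstein spaces via periodic points}
In this section we prove Theorem \ref{main2}. We write $|I|$ for the length of a compact interval $I$.

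\begin{lemma}\label{sampling}
Let $h>0$ and $h|I|<1$. A bounded continuous function $f$ with $\spec f\subset I$ is determined by its values on $h\Z$.
\end{lemma}
\begin{proof}
Fix $t\in\R$. Since $\hat f$ has compact support, Fourier inversion reads $f(t)=\langle\hat f,e_t\rangle$, with the bilinear pairing \cite[Theorem 7.1.14]{H}. As $|I|<1/h$, some smooth function of period $1/h$ agrees with $e_t$ near $I$. Its Fourier series $\sum_na_ne_{nh}$ converges uniformly with all derivatives. Therefore $f(t)=\sum_na_n\langle\hat f,e_{nh}\rangle=\sum_na_nf(nh)$, where the $a_n$ do not depend on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(3) \& (4): Let either $Y=\BC(I)$ and $\kappa=2$, or $Y=\B(I)$ with $I=-I$ and $\kappa=1$. We show that $\mdim(Y,\R,\sigma)=\kappa|I|$.

\smallskip

\emph{Lower bound.} For $r>0$ consider the trigonometric polynomials with frequencies in $I\cap r^{-1}\Z$, taken real-valued if $\kappa=1$. They form a real vector space of dimension $\kappa\cdot\#(I\cap r^{-1}\Z)\ge\kappa(r|I|-1)$, whose unit ball for $\|\cdot\|_\infty$ lies in $Y$. These functions have period $r$, and $|f(0)-g(0)|\le D(f,g)\le\|f-g\|_\infty$. Hence $D_r(f,g)=\|f-g\|_\infty$ on this ball. Lemma \ref{ball} gives
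\[
\Widim_\epsilon(Y,D_r)\ge\kappa(r|I|-1)\qquad(0<\epsilon<1),
\]
so $\mdim(Y,\R,\sigma)\ge\kappa|I|$.

\smallskip

\emph{Upper bound.} Fix $\epsilon,h>0$ with $h|I|<1$. By Lemma \ref{sampling}, the compact sets
\[
\{(f,g)\in Y^2:\ D_h(f,g)\ge\epsilon,\ f(jh)=g(jh)\text{ for all integers }|j|\le M\}
\]
decrease to the empty set as $M\to\infty$. So one of them is empty; fix such an $M\in\N$. Applying this to the translates by $0,h,\dots,(N-1)h$, we see that
\[
f\longmapsto\bigl(f(jh)\bigr)_{-M\le j<N+M}
\]
is an $\epsilon$-embedding of $(Y,D_{Nh})$ in a cube of dimension $\kappa(N+2M)$. Dividing by $Nh$ and letting $N\to\infty$ gives $\mdim(Y,\R,\sigma)\le\kappa/h$. Now let $1/h$ decrease to $|I|$.

\medskip

(2): By \eqref{rules}, $\B(I)=\B(I\cap(-I))$. If $I\cap(-I)$ is empty, this flow is a single point. Otherwise $I\cap(-I)=[-c,c]$ for some $c\ge0$. The flow then contains all constants in $[-1,1]$, and by (4) its mean dimension determines $c$.

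\medskip

(1): The map $f\mapsto\overline f$ conjugates $\BC(I)$ to $\BC(-I)$. For the converse put $\rho=\max_{\xi\in I}|\xi|$, so that $I=\pm[\rho-|I|,\rho]$. By (3) the conjugacy class of $\BC(I)$ determines $|I|$. It also determines $\rho$, because
\[
\rho=\sup\{1/r:\ r>0\text{ is a period of a non-fixed point of }\BC(I)\},
\]
with $\sup\emptyset=0$. Indeed, a nonconstant $f\in\BC(I)$ of period $r$ has a nonzero Fourier coefficient at some frequency $n/r\ne0$. This frequency lies in $\spec f$, so $1/r\le\rho$. If $\rho>0$, then $e_\rho$ or $e_{-\rho}$ belongs to $\BC(I)$ and has period $1/\rho$.
\end{proof}

\section{Construction of an embedding from one window}
\subsection{The mappings}
In this section we prove Theorem \ref{main1}. Let $(X,\R,T)$ be a real flow, with a metric $d\le1$ and a countable dense subset $P$. Put
\[
\delta=\frac{\beta-\alpha}{2},\qquad w(s)=\left(\frac{\sin\pi\delta s}{\pi\delta s}\right)^2,\qquad w(0)=1.
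\]
The function $w$ is smooth and even, $w$ and $w'$ are integrable, and $\hat w$ is a tent function supported on $[-\delta,\delta]$. For rational $q\ge0$ let
\[
k_q(s)=c_q\,w(s)\cos(2\pi qs),
\]
where $c_q>0$ is determined by $\|k_q\|_1+\|k_q'\|_1=1$. For $p\in P$ define
\begin{equation}\label{formula}
\Phi_{p,q}(x)(t)=\int_\R d(T_sx,p)\,k_q(t-s)\,ds\qquad(x\in X,\ t\in\R).
\end{equation}

\subsection{Mapping $X$ into one factor}
The function $\Phi_{p,q}(x)$ is real, is bounded by $\|k_q\|_1$, and has Lipschitz constant at most $\|k_q'\|_1$. So it belongs to $L(\R)$.

By \eqref{rules}, its spectrum lies in the union of $[q-\delta,q+\delta]$ and the reflected interval. This union is contained in a single $E_{n(q)}$. If $q<\delta$, take $n(q)=0$, as $E_0=[-\beta,\beta]$ and $2\delta<\beta$. Otherwise take $n(q)=\lfloor(q-\delta)/\alpha\rfloor$, for which
\[
n(q)\alpha\le q-\delta<q+\delta<(n(q)+1)\alpha+2\delta=n(q)\alpha+\beta.
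\]

Thus $\Phi_{p,q}$ maps $X$ into $\B(E_{n(q)})\cap L(\R)$. It is equivariant by a change of variable in \eqref{formula}. It is continuous by dominated convergence, since pointwise convergence in $L(\R)$ is locally uniform.

\subsection{Separating points}
Let $x\ne y$. Choose $p\in P$ with $d(x,p)\ne d(y,p)$, and let $u$ be the even part of the function
\[
s\longmapsto w(s)\bigl(d(T_sx,p)-d(T_sy,p)\bigr).
\]
Then $u$ is continuous and integrable, $u(0)\ne0$, and
\[
\Phi_{p,q}(x)(0)-\Phi_{p,q}(y)(0)=c_q\int_\R u(s)\cos(2\pi qs)\,ds=c_q\,\hat u(q).
\]
The Fourier transform is injective on $L^1(\R)$, so $\hat u$ is not identically zero. Being even and continuous, $\hat u$ is nonzero at some rational $q\ge0$. For this $q$ we have $\Phi_{p,q}(x)\ne\Phi_{p,q}(y)$.

Finally, list the pairs $(p,q)$ as $(p_j,q_j)$, $j\ge0$. Place $\Phi_{p_j,q_j}$ in the coordinate $(m,n)=(n(q_j)+j,\,n(q_j))$ of \eqref{product}; these coordinates are distinct because $m-n=j$. Place the zero function in all the other coordinates. The resulting map is continuous, equivariant and injective. This proves Theorem \ref{main1}.\qed

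\section{Further remarks}
\begin{remark}
The hypothesis $\alpha<\beta$, which gave us $\delta>0$, cannot be dropped. Suppose $0<\beta\le\alpha$, and let $T_t(\omega,\theta)=(\omega,\theta+\omega t)$ on $[\alpha/2,2\alpha]\times\R/\Z$. A continuous equivariant map into $\B(E_n)$ sends $(\omega,\theta)$ to $t\mapsto g(\omega,\theta+\omega t)$ for some continuous $g$. For $j\ne0$, the $j$-th Fourier coefficient of $g(\omega,\cdot)$ is continuous in $\omega$ and vanishes when $j\omega\notin E_n$. Since $j\alpha$ is not an interior point of $E_n$, it vanishes at $\omega=\alpha$. So every such map collapses the circle $\omega=\alpha$, and \eqref{product} is not universal.
\end{remark}

\begin{remark}
Theorem \ref{main1} was offered in \cite[Section 1]{JQT} as a partial answer to the following question.
\begin{itemize}
\item Can $F^\N$ be universal for an explicit compact invariant set $F$ of continuous functions $\R\to[-1,1]$ with finite mean dimension?
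\end{itemize}
The answer is yes, and the mean dimension can be arbitrarily small. Take any $\alpha>0$, let $\beta=2\alpha$, and put
\[
F=\bigcup_{n=0}^\infty\frac1{n+1}\bigl(\B(E_n)\cap L(\R)\bigr).
\]
The pieces are compact and invariant and shrink uniformly to $0\in F$, so $F$ is compact and invariant. Each factor of \eqref{product} embeds in $F$, so $F^\N$ is universal. We claim that $\mdim(F,\R,\sigma)\le24\alpha$.

Choose Schwartz functions $\varphi_l$, $l\in\Z$, with $\sum_l\hat\varphi_l=1$ and with $\spec\varphi_l$ inside the open interval $((l-1)\alpha,(l+1)\alpha)$. If $f$ belongs to the $n$-th piece, then $f=\sum_lf*\varphi_l$, and only the terms with $n\le|l|\le n+2$ can be nonzero. There are at most six of these. Put $h=1/(2\alpha)$. By Lemma \ref{sampling}, the continuous functions $f\mapsto(f*\varphi_l)(jh)$, where $l,j\in\Z$, separate the points of $F$. Given $\epsilon>0$, the compactness argument of Section 3 therefore provides $M$ such that
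\[
f\longmapsto\bigl((f*\varphi_l)(jh)\bigr)_{|l|\le M,\ -M\le j<N+M}
\]
is an $\epsilon$-embedding of $(F,D_{Nh})$ for every $N\ge1$. Its image lies in a finite union of coordinate subspaces of real dimension at most $12(N+2M)$. The covering dimension of a finite union of compact subsets of a Euclidean space is the largest of their dimensions. Hence $\mdim(F,\R,\sigma)\le12/h=24\alpha$.
\end{remark}

\begin{thebibliography}{JQT}
\bibitem[C]{C} L. L. Campbell, \emph{Sampling theorem for the Fourier transform of a distribution with bounded support}, SIAM J. Appl. Math. 16 (1968), 626--636.
\bibitem[Ga]{Ga} D. Gabor, \emph{Theory of communication}, J. Inst. Electr. Eng., Part III, 93 (1946), 429--457.
\bibitem[G]{G} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I}, Math. Phys. Anal. Geom. 2 (1999), 323--415.
\bibitem[GJ]{GJ} Y. Gutman and L. Jin, \emph{An explicit compact universal space for real flows}, arXiv:1612.08193.
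\bibitem[GJ2]{GJ2} Y. Gutman and L. Jin, \emph{Mean dimension and an embedding theorem for real flows}, arXiv:1806.01897.
\bibitem[GT]{GT} Y. Gutman and M. Tsukamoto, \emph{Embedding minimal dynamical systems into Hilbert cubes}, Invent. Math. 221 (2020), 113--166.
\bibitem[H]{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.
\bibitem[JQT]{JQT} L. Jin, Y. Qiao and S. Tu, \emph{Mean dimension of Bernstein spaces and universal real flows}, arXiv:2108.06315.
\bibitem[JT]{JT} L. Jin and S. Tu, \emph{A new universal real flow of the Hilbert-cubical type}, arXiv:1809.02041.
\bibitem[LW]{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.
\bibitem[T]{T} M. Tsukamoto, \emph{Deformation of Brody curves and mean dimension}, arXiv:0712.0266.
\end{thebibliography}
\end{document}
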